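\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cE{{\cal E}}
\def\cH{{\cal H}}\def\cJ{{\cal J}}\def\cK{{\cal K}}\def\cO{{\cal O}}
\def\cP{{\cal P}}\def\cQ{{\cal Q}}\def\cR{{\cal R}}\def\cS{{\cal S}}
\def\cT{{\cal T}}\def\fa{{\mathfrak a}}\def\bu{{\mathbf u}}
\def\C{{\mathbb C}}\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\res}{res}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{Recursion operator and Hamiltonian structures of Darboux chains with dihedral reduction group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chains of B\"acklund transformations of the two-dimensional Volterra lattice that come from Darboux matrices with dihedral reduction group. For every period $n$ and every rank of the Darboux matrix we construct a Nijenhuis recursion operator and an infinite-dimensional space of compatible Hamiltonian operators. They link an infinite hierarchy of commuting local symmetries to independent conserved densities in involution. In rank one the recursion operator and a Hamiltonian operator are given in closed form, which answers a question of Mikhailov, Papamikos and Wang. We also write the Bianchi lattice system explicitly and show that it preserves all these operators.
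\end{abstract}

\section{Introduction}

A Darboux matrix of a Lax operator is itself a discrete Lax operator. Its iterations give a differential-difference chain, and the permutability of two such matrices gives a partial difference system. When the Lax operator has a reduction group \cite{mik79,mik81}, one asks the Darboux matrix to have the same symmetry. Recursion operators for many chains with $2\times2$ Darboux matrices were found in \cite{kmw13}. Chains with larger matrices were constructed in \cite{mpw14,mpw16,bmx16}.

We are concerned with the two-dimensional Volterra lattice of period $n$ \cite{mik79},
\begin{equation}\label{volt}
\phi^{(i)}_t=\theta^{(i)}_x+\theta^{(i)}\phi^{(i)}_x+e^{2\phi^{(i+1)}}-e^{2\phi^{(i-1)}},\qquad
\theta^{(i+1)}-\theta^{(i)}+\phi^{(i+1)}_x+\phi^{(i)}_x=0,
\end{equation}
where $i\in\mathbb Z/n\mathbb Z$ and $\sum\phi^{(i)}=\sum\theta^{(i)}=0$. Its reduction group is the dihedral group $\mathbb D_n$. Mikhailov, Papamikos and Wang \cite{mpw14} found its Darboux matrix $M(\lambda)$ with a rank one residue $ab^T$ at $\lambda=\mu$. They derived the corresponding B\"acklund chain, its local conservation laws and one local symmetry. Up to a constant factor this symmetry is
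\begin{equation}\label{seed}
\phi_\tau=(1-\Omega)\diag\pi,\qquad \pi=\frac{a_{-1}b^T}{b^Ta_{-1}}.
\end{equation}
Here $\Omega$ shifts the upper index, and a subscript denotes a power of the shift $\cS$ along the chain. They asked whether a recursion operator and a bi-Hamiltonian structure can be constructed for arbitrary $n$. They also left open the problem of writing the Bianchi lattice system in a compact form.

Bury, Mikhailov and Wang \cite{bmw17} later obtained dressing matrices of arbitrary rank and used them to construct solitons of (\ref{volt}). For the continuous system (\ref{volt}) with $n=3$, a recursion operator and a bi-Hamiltonian structure are due to Wang \cite{wang09}. As far as we know, the two questions about the chain have remained open.

In this paper we answer both. For all $n\ge2$ and all ranks $1\le r\le n-1$ we prove that the chain has a Nijenhuis recursion operator $\cR$ and a symplectic operator $\cJ$ such that $f(\cR)\cJ^{-1}$ is Hamiltonian for every rational function $f$. For the chain of \cite{mpw14} and its symmetry (\ref{seed}), the recursion operator and one of the Hamiltonian operators are
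\begin{align}
\cR\,v&=(\Omega-1)\diag\big[(1-\cA)^{-1}(\delta_v\Lambda\,\Lambda^{-1})\big],\label{Rone}\\
\cH&=\frac12\,(1-\Omega)\Big(\diag\circ\frac{\cA+1}{\cA-1}\circ\cE-\frac{\cS+1}{\cS-1}\Big)(1-\Omega^{-1}).\label{Hone}
\end{align}
Here $\delta_v$ is the variation in the direction $v$, and
\begin{equation}\label{Lam}
\Lambda=M(\mu^{-1})^T+\frac{a_{-1}b_1^T}{(b^Ta_{-1})(b_1^Ta)},\qquad
\cA F=\Lambda\,\cS(F)\,\Lambda^{-1},\qquad
\cE\eta=\pi\eta\pi+(I-\pi)\eta(I-\pi).
\end{equation}
The Bianchi lattice system turns out to be a closed ring of $n$ spherical cosine laws, equations (\ref{cos}) and (\ref{quad}) below.

Three known ideas enter the proofs. Recursion by multiplication with a function of the spectral parameter is the method of \cite{gks99,kmw13}. Our two-forms are versions of the residue form of Krichever and Phong \cite{kp98}. Krichever \cite{kr03} applied that form to periodic chains, with flows defined by polar parts of spectral projectors. Nonlocal operators are treated as rational difference operators, following Carpentier, Mikhailov and Wang \cite{cmw19}. We combine these ideas by inverting the linearised gauge action over the skew field of rational operators at every point of the spectral sphere. The required identities then reduce to the residue theorem, whatever the size of the matrices.

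Section \ref{S2} contains the definitions, and Section \ref{S3} recalls the Darboux matrices of rank $r$. The hierarchy of symmetries is built in Section \ref{S4}, and the main theorem is proved in Section \ref{S5}. Formulas (\ref{Rone}) and (\ref{Hone}) are derived in Section \ref{S6}. Section \ref{S7} treats the Bianchi lattice. We end with a discussion and an Appendix containing two technical lemmas.

\section{The Lax operator and rational difference operators}\label{S2}

The spatial Lax operator of (\ref{volt}) is $D_x-V$, where
\[
V=\lambda\,\bu\Delta-\lambda^{-1}\Delta^{-1}\bu,\qquad \bu=\diag(e^{\phi^{(i)}}),\qquad \Delta_{ij}=\delta_{i,j-1}.
\]
We identify diagonal matrices with $n$-vectors and write $\diag F$ for the diagonal part of $F$. Put $\omega=e^{2\pi{\rm i}/n}$, $Q=\diag(\omega^i)$ and $F^*(\lambda)=F(\lambda^{-1})^T$. The group $\mathbb D_n$ is generated by
\[
F(\lambda)\mapsto QF(\omega\lambda)Q^{-1}\qquad\text{and}\qquad F\mapsto-F^*.
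\]
A matrix is \emph{equivariant} if it is fixed by the first map, and \emph{invariant} if it is fixed by both. The matrix $V$ is invariant. A $\lambda$-independent equivariant matrix is diagonal, so a $\lambda$-independent invariant matrix is zero.

Let $q=(q^1,\dots,q^d)$ be dependent variables. Let $\cK$ be an algebraic closure of the field of rational functions of all $q_k=\cS^kq$, with a fixed extension of $\cS$. The ring $\cK[\cS,\cS^{-1}]$ of difference operators has a skew field of fractions $\cQ\subset\cK((\cS^{-1}))$. It carries an adjoint with $\cS^\dagger=\cS^{-1}$, and finitely many of its elements have a common right denominator \cite[Section 2]{cmw19}. The \emph{order} of a matrix over $\cQ$ is the highest power of $\cS$ in its expansion. If the coefficient of that power is invertible, the matrix is invertible over $\cK((\cS^{-1}))$ and hence over $\cQ$.

A vector field $X\in\cK^d$ acts on $\cK$ as a derivation commuting with $\cS$, and $X_*$ is its Fr\'echet derivative. The Lie derivatives of the three kinds of operator that we need are
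\[
L_X\cR=X(\cR)-[X_*,\cR],\quad L_X\cJ=X(\cJ)+\cJ X_*+X_*^\dagger\cJ,\quad
L_X\cH=X(\cH)-X_*\cH-\cH X_*^\dagger.
\]
The flow $X$ \emph{preserves} an operator if the Lie derivative vanishes. A preserved $\cR$ is a \emph{recursion operator}. The following definitions are standard (cf.\ \cite{dorf,cmw19}).

\begin{Def}
The operator $\cR$ is Nijenhuis if $L_{\cR X}\cR=\cR L_X\cR$. A skew-symmetric $\cJ$ is symplectic if $L_X\cJ=\xi_*-\xi_*^\dagger$ for $\xi=\cJ X$. A skew-symmetric $\cH$ is Hamiltonian if $L_{\cH\xi}\cH=-\cH(\xi_*-\xi_*^\dagger)\cH$. Hamiltonian operators are compatible if all their linear combinations are Hamiltonian.
\end{Def}

The argument $X$ (or $\xi$) is taken in the form $\cB F$. Here $F\in\cK^d$ is arbitrary, and $\cB$ is a difference operator, invertible over $\cQ$, that clears the denominators. The choice of $\cB$ does not matter. Indeed, in each identity the terms with $F_*$ cancel, and the coefficient of each power of $\cS$ is then a difference operator applied to $F$. Such an operator is zero if it vanishes on the image of a nondegenerate one. Since $L_X(\cJ^{-1})=-\cJ^{-1}(L_X\cJ)\cJ^{-1}$, an invertible $\cJ$ is symplectic if and only if $\cJ^{-1}$ is Hamiltonian.

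We compute with two formal variations $v,w$ of $q$ and write $\delta_vf=f_*v$. An expression \emph{linear in $v$} is $Pv$, where $P$ is a row with entries in $\cQ$. The product $(Pv)(P'w)$ stands for the operator $P'^\dagger P$. This is the usual summation by parts: the product is $\cK$-bilinear, and total differences are zero. We put $L_X(Pv)=(X(P)+PX_*)v$. Then $L_X$ commutes with $\cS$ and satisfies $L_X\delta_vf=\delta_vX(f)$. On products it acts by the Leibniz rule and gives $L_X\cJ$ as above.

\section{Darboux matrices of rank $r$}\label{S3}

Fix $\mu\ne0$ with $\mu^{2n}\ne1$, so that the orbit $\cO=\{\omega^i\mu^{\pm1}\}$ has $2n$ points. Put $\eps=\lambda-\mu$. Let $b$ be a generic $n\times r$ matrix with rows $b^{(i)}$, and define
\begin{equation}\label{g}
g^{(i)}=\frac1{1-\mu^{2n}}\sum_{l=1}^n\mu^{2l}\,b^{(i-l)T}b^{(i-l)}.
\end{equation}
This is the unique periodic solution of $g^{(i+1)}=\mu^2(g^{(i)}+b^{(i)T}b^{(i)})$. Choose $p^{(i)}$ with
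\begin{equation}\label{p}
(p^{(i)})^2=\mu^{2r}\frac{\det g^{(i)}}{\det g^{(i+1)}}=\frac1{1+b^{(i)}(g^{(i)})^{-1}b^{(i)T}},
\end{equation}
put $C=\diag(p^{(i)})$, and define $M=M_\mu(b)$ by
\begin{equation}\label{M}
M_{ij}=p^{(i)}\Big(\delta_{ij}-b^{(i)}(g^{(i)})^{-1}b^{(j)T}\,\frac{\mu^l\lambda^{n-l}}{\lambda^n-\mu^n}\Big),
\qquad l\equiv i-j \pmod n,\quad 1\le l\le n.
\end{equation}
Its residue at $\mu$ is $A=ab^T$, where $a^{(i)}=-\frac\mu n\,p^{(i)}b^{(i)}(g^{(i)})^{-1}$. Up to conventions this is the dressing matrix of \cite{bmw17}. The two propositions of this section are essentially contained in \cite{mpw14} for $r=1$ and in \cite{bmw17} in general. We include the short proofs.

\begin{Pro}\label{P1}
The matrix $M$ is equivariant, $MM^*=I$ and $M(\infty)=M(0)^{-1}=C$. The residue $A$ has rank $r$. The matrix $N=M^{-1}(\mu)=M(\mu^{-1})^T$ satisfies $\ker N=\im a$ and $\im N=\ker b^T$.
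\end{Pro}
\begin{proof}
Equivariance and the values at $0$ and $\infty$ follow from (\ref{p}) and (\ref{M}), and (\ref{g}) gives $M(\mu^{-1})b=0$. So $MM^*$ has no pole at $\mu$, and by symmetry it has no poles at all. Its value at $\infty$ is $I$. The expansion of $MM^{-1}=M^{-1}M=I$ at $\mu$ gives $AN=NA=0$ and $\operatorname{rank}A+\operatorname{rank}N\ge n$. As $b^TN=0$ and $\operatorname{rank}A\le r$, the remaining claims follow.
\end{proof}

Suppose $\tilde M$ is equivariant, $\tilde M\tilde M^*=I$, its only poles are simple ones at $\omega^i\mu$, and its residue at $\mu$ has the same kernel as $A$. Then $\tilde MM^{-1}$ and its inverse are regular at $\mu$. Hence $\tilde MM^{-1}$ is constant, and it is diagonal with entries $\pm1$. In particular, for $r=1$ formula (\ref{M}) gives the matrix of \cite{mpw14}.

The matrix $M$ depends only on the column span of $b$. We take $b=\binom{I_r}{q}$ and use the $d=r(n-r)$ entries of $q$ as dependent variables.

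\begin{Pro}\label{P2}
The equation $D_xM=\cS(V)M-MV$ is equivalent to the B\"acklund chain
\begin{equation}\label{chain}
b_x\equiv V(\mu^{-1})\,b\pmod{\text{the column span of }b},\qquad (\cS-1)\phi=(1-\Omega)\log C.
\end{equation}
\end{Pro}
\begin{proof}
The matrix $M_xM^{-1}+MVM^{-1}$ is invariant. Its residue at $\mu$ is $a\,(b_x-V(\mu^{-1})b)^TN$, which vanishes exactly when the first equation holds. In that case it is an invariant Laurent polynomial of degree one. It therefore has the same form as $V$, with leading coefficient $C\bu\Delta C^{-1}$.
\end{proof}

We regard (\ref{chain}) as a vector field $D_x$ with components in $\cK(\bu)$. The variation of $\phi$ is $\delta_v\phi=(\cS-1)^{-1}(1-\Omega)\delta_v\log C$. Thus the Fr\'echet derivative of $D_x$ is a rational operator, and the Lie derivatives of Section \ref{S2} make sense for it.

Let $\fa$ be the Lie algebra of invariant rational matrices with poles only in $\cO$. For a Laurent series $F$ at $\mu$, let $\cP(F)$ be the sum of the $2n$ images of its polar part under $\mathbb D_n$. This is the unique element of $\fa$ with the same polar part at $\mu$ as $F$. The function
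\begin{equation}\label{z}
z=\frac{\lambda^n+\lambda^{-n}-\mu^n-\mu^{-n}}{\mu^n-\mu^{-n}}=\frac n\mu\,\eps+O(\eps^2)
\end{equation}
is constant on $\mathbb D_n$-orbits, and $z^{-1}\fa\subset\fa$. For a $\lambda$-independent matrix $B$ the definition of $\cP$ gives
\begin{equation}\label{Pinf}
\cP(z^{-1}B)\big|_{\lambda=\infty}=\diag B.
\end{equation}

Call a series at $\mu$ \emph{admissible} if its polar part is $\eps^{-1}\alpha b^T$ with $b^T\alpha=0$. Put
\[
Y_v=M^{-1}\delta_vM.
\]
Then $Y_v\in\fa$, and $Y_v$ is admissible with $\alpha=N\delta_va$. The map $v\mapsto Y_v$ involves no shifts. It is injective because $A$ determines $q$. The admissible elements of $\fa$ form a space of dimension $d$, so we obtain the following fact.
\begin{equation}\label{tangent}
\text{Every admissible element of $\fa$ equals $Y_v$ for a unique $v$.}
\end{equation}

\section{Formal diagonalisation and the hierarchy of symmetries}\label{S4}

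The $r\times r$ matrix $\sigma=b^Ta_{-1}$ is invertible, because $b$ and $a_{-1}$ depend on different variables. The next proposition extends the diagonalisation in \cite{mpw14} to rank $r$.

\begin{Pro}\label{P3}
There are invertible matrices $W,m,\hat m$ over $\cK[[\eps]]$, of sizes $n,r,n-r$, such that
\[
\cS(W)^{-1}MW=\begin{pmatrix}\eps^{-1}m&0\\0&\hat m\end{pmatrix},\qquad m|_{\eps=0}=\sigma.
\]
\end{Pro}
\begin{proof}
Let the columns of $W^{[0]}$ be those of $a_{-1}$, followed by a basis of $\ker b^T$. Then $\cS(W^{[0]})^{-1}AW^{[0]}$ is block diagonal with blocks $\sigma$ and $0$. Seek $W=W^{[0]}(I+\sum_{k\ge1}\eps^kW^{[k]})$ with block off-diagonal $W^{[k]}$. At each order the off-diagonal equations express $\sigma W^{[k]}_{12}$ and $\cS(W^{[k]}_{21})\sigma$ through earlier coefficients. The diagonal equations then define the next coefficients of $m$ and $\hat m$. The block $\hat m$ is invertible at $\eps=0$ because $M^{-1}$ is regular at $\mu$.
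\end{proof}

From now on $F_{11},F_{12},F_{21},F_{22}$ denote the blocks of $W^{-1}FW$. A series is admissible precisely when its only singularity is at most a simple pole in the block $21$. Introduce the operator
\[
\cD F=M^{-1}\cS(F)M-F.
\]
It commutes with $\mathbb D_n$ and maps $\fa$ to itself. At $\mu$ it acts by
\begin{equation}\label{blocks}
\begin{aligned}
(\cD F)_{11}&=m^{-1}\cS(F_{11})m-F_{11},&\qquad(\cD F)_{12}&=\eps\,m^{-1}\cS(F_{12})\hat m-F_{12},\\
(\cD F)_{21}&=\eps^{-1}\hat m^{-1}\cS(F_{21})m-F_{21},&(\cD F)_{22}&=\hat m^{-1}\cS(F_{22})\hat m-F_{22}.
\end{aligned}
\end{equation}
In particular, $\cD$ maps regular series to admissible ones.

Let $\Pi$ be the projector with $\Pi_{11}=I_r$ and all other blocks zero. Then $\cD\Pi=0$ and $\Pi(\mu)=\pi:=a_{-1}\sigma^{-1}b^T$. Define
\[
U_k=\cP(z^{-k}\Pi)\quad(k\ge1),\qquad \log\det m=\sum_{j\ge0}\rho_jz^j.
\]
Thus $\rho_0=\log\det\sigma$. The matrix $\cD U_k\in\fa$ is admissible, since at $\mu$ it equals $\cD(U_k-z^{-k}\Pi)$. By (\ref{tangent}) there is a local vector field $K_k\in\cK^d$ with
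\begin{equation}\label{flows}
K_k(M)=\cS(U_k)M-MU_k.
\end{equation}
At $\lambda=\infty$ this reads $K_k(\log C)=(\cS-1)U_k(\infty)$, so we extend $K_k$ to $\phi$ by $K_k(\phi)=(1-\Omega)U_k(\infty)$. By (\ref{Pinf}), for $r=1$ the flow $K_1$ is (\ref{seed}).

\begin{Thm}\label{T1}
The flows $K_k$ commute, are linearly independent over $\C$, and are symmetries of the chain (\ref{chain}). Each $\rho_j$ is a conserved density of the chain and of every $K_k$.
\end{Thm}
\begin{proof}
Lemma \ref{L2}(c) in the Appendix gives $K_l(\Pi)=[U_l,\Pi]$. Hence
\[
K_l(U_k)-K_k(U_l)+[U_k,U_l]=\cP\big([U_k-z^{-k}\Pi,\;U_l-z^{-l}\Pi]\big)=0,
\]
and the flows commute.

Likewise $D_x\Pi=[V,\Pi]$, so $D_xU_k+[U_k,V]$ is regular at $\mu$. It is therefore an invariant Laurent polynomial of degree one. Its leading coefficient is $[U_k(\infty),\bu\Delta]=K_k(\bu)\Delta$, so it equals $K_k(V)$. It follows that $[K_k,D_x]M=0$.

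Suppose that a nontrivial combination of the $K_k$ vanishes. The same combination $U$ of the $U_k$ satisfies $\cS(U)M=MU$. Its leading polar coefficient is a nonzero multiple of $\pi$, so $U$ depends on some $q_k$. Since $M$ depends only on $q_0$, the equation forces the largest such $k$ to be negative and the smallest to be nonnegative. This is impossible.

Finally, varying the identity of Proposition \ref{P3} gives
\begin{equation}\label{dm}
\delta_w\log\det m=\tr(\Pi Y_w)-(\cS-1)\tr\big(\Pi\,\delta_wW\,W^{-1}\big).
\end{equation}
Along $K_k$ or $D_x$ the matrix $Y_w$ becomes $\cD U$, with $U=U_k$ or $U=V$. Since $\tr(\Pi\,\cD U)=(\cS-1)\tr(\Pi U)$, the right-hand side is a total difference.
\end{proof}

\section{Recursion operator and Hamiltonian structures}\label{S5}

By Lemma \ref{L1} in the Appendix, at every point $\zeta$ of the Riemann sphere the equation
\begin{equation}\label{Z}
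\cD Z_v=Y_v
\end{equation}
has a unique formal solution $Z_v$ with coefficients linear in $v$, and this solution is regular at $\zeta$.

Let $h\in\C(z)$. Choose a finite union $\Sigma$ of $\mathbb D_n$-orbits that contains $\cO$, $0$, $\infty$ and the poles of $h$. For a collection $F$ of Laurent series, one at each point of $\Sigma$, put
\[
\langle F\rangle_h=-\frac1{2n}\sum_{\zeta\in\Sigma}\res_{\lambda=\zeta}h(z)\tr F\,dz.
\]
By the residue theorem,
\begin{equation}\label{restheorem}
\langle F\rangle_h=0\quad\text{if $F$ comes from a single rational matrix with poles in $\Sigma$.}
\end{equation}
Define the rational operators $\cJ[h]$ and $\cR$ by
\begin{equation}\label{JR}
w^T\cJ[h]\,v=\langle Z_vY_w\rangle_h,\qquad Y_{\cR v}=z^{-1}Y_v-\cD\,\cP(z^{-1}Z_v).
\end{equation}
The first definition does not depend on $\Sigma$, and the $2n$ points of $\cO$ contribute equally to it. In the second, $\cP$ is applied to the series at $\mu$. The right-hand side lies in $\fa$, and at $\mu$ it is the image under $\cD$ of a regular series. So $\cR$ is well defined by (\ref{tangent}). We write $\cJ=\cJ[1]$.

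\begin{Thm}\label{T2}
Let $n\ge2$, $1\le r\le n-1$, $\mu\neq0$ and $\mu^{2n}\ne1$.
\begin{enumerate}
\item[(i)] Each $\cJ[h]$ is symplectic, and $\cJ[h/z]=\cJ[h]\,\cR$.
\item[(ii)] The operators $\cJ$ and $\cR$ have orders $0$ and $1$, with invertible leading coefficients. The operators $f(\cR)\cJ^{-1}$, with $f$ a rational function, form an infinite-dimensional linear space of Hamiltonian operators. In particular they are compatible.
\item[(iii)] The operator $\cR$ is Nijenhuis. The chain (\ref{chain}) and every flow $K_k$ preserve $\cR$ and all $\cJ[h]$.
\item[(iv)] For $k\ge1$ and $j\ge0$,
\begin{equation}\label{lenard}
\cR K_k=K_{k+1},\qquad \cJ\cR^jK_k=\frac{\delta\rho_{j+k-1}}{\delta q}.
\end{equation}
The densities $\rho_j$ are in involution with respect to $\cJ^{-1}$. They are linearly independent modulo constants and total differences.
\end{enumerate}
\end{Thm}

As usual, applying a nonlocal operator to a given vector field involves a choice of summation constants. In (\ref{lenard}) they are fixed by the local solution of (\ref{Z}) given in the proof.

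\begin{proof}
(i) By Lemma \ref{L2}(a),
\[
\langle Z_vY_w\rangle_h+\langle Y_vZ_w\rangle_h=-\langle Y_vY_w\rangle_h,
\]
and the right-hand side vanishes by (\ref{restheorem}). So $\cJ[h]$ is skew-symmetric.

Uniqueness in (\ref{Z}) gives $Z_{\cR v}=z^{-1}Z_v-\cP(z^{-1}Z_v)$ at every point. The last term is the same rational matrix at all points, so (\ref{restheorem}) yields $\cJ[h]\cR=\cJ[h/z]$.

Now let $X$ be a vector field. Suppose that at each point of $\Sigma$ we have a series $U$ with local coefficients such that $M^{-1}X(M)=\cD U$, exactly or to sufficiently high order. Apply Lemma \ref{L2}(b) to both factors of $\langle Z_vY_w\rangle_h$. The commutator terms cancel under the trace, and Lemma \ref{L2}(a) gives
\begin{equation}\label{LJ}
\begin{aligned}
L_X\langle Z_vY_w\rangle_h&=\langle\delta_vU\,Y_w\rangle_h+\langle Z_v\,\cD\delta_wU\rangle_h\\
&=\langle\delta_vU\,Y_w\rangle_h-\langle Y_v\,\delta_wU\rangle_h-\langle Y_v\,\cD\delta_wU\rangle_h.
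\end{aligned}
\end{equation}
In the last term substitute $\cD\delta_wU=L_XY_w-[U,Y_w]$. The matrix $L_XY_w$ is rational, so it does not contribute. We obtain
\begin{equation}\label{cartan}
L_X\langle Z_vY_w\rangle_h=\langle\delta_vU\,Y_w\rangle_h-\langle\delta_wU\,Y_v\rangle_h-\langle U[Y_v,Y_w]\rangle_h.
\end{equation}
Since $\delta_vY_w-\delta_wY_v=-[Y_v,Y_w]$, the right-hand side is $w^T(\xi_*-\xi_*^\dagger)v$, where $\xi$ is defined by $w^T\xi=\langle UY_w\rangle_h$.

Choose a common right denominator $\cB$ for sufficiently many Taylor coefficients of $Z_v$ at the points of $\Sigma$. For $X=\cB F$ we may take for $U$ the corresponding Taylor polynomials of $Z_X$. Then $\xi=\cJ[h]X$, so $\cJ[h]$ is symplectic.

(ii) We find the leading term of $\cJ[z^{-j}]$ for $j\ge0$. By Lemma \ref{L1}, the points outside $\cO$ contribute only terms of negative order, and so do the blocks $11$, $21$, $22$ of $Z_v$ at $\mu$. What remains is
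\begin{equation}\label{lead}
-\res_{\lambda=\mu}z^{-j}\tr\big((Z_v)_{12}(Y_w)_{21}\big)\,dz.
\end{equation}
Put $B=Z_v(\mu)$. The residue at $\mu$ of $\delta_vM=\cS(Z_v)M-MZ_v$ is $\delta_vA=\cS(B)A-AB$. Restricting this to $\ker b^T$ shows that $b^TB=-\delta_vb^T$ there. Hence $v\mapsto B_{12}$ is an invertible map without shifts. By (\ref{blocks}),
\[
(Z_v)_{12}=\eps\,m^{-1}\cS\big((Z_v)_{12}\big)\hat m-(Y_v)_{12}.
\]
By induction, the coefficient of $\eps^k$ in $(Z_v)_{12}$ has order $k$ and an invertible leading coefficient. The map $w\mapsto\res(Y_w)_{21}$ is also invertible, by (\ref{tangent}). So (\ref{lead}), and with it $\cJ[z^{-j}]$, has order $j$ and an invertible leading coefficient.

The statements about $\cJ$ and $\cR=\cJ^{-1}\cJ[z^{-1}]$ follow. Every nonzero polynomial in $\cR$ is therefore invertible. By (i) and linearity in $h$, we get $\cJ[h]=\cJ\,h(\cR^{-1})$ for every $h\in\C(z)$. For $f\ne0$ it follows that $f(\cR)\cJ^{-1}$ is the inverse of the symplectic operator $\cJ[1/f(z^{-1})]$, and so it is Hamiltonian.

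(iii) For $X=K_k$ or $X=D_x$, use (\ref{LJ}) with $U=U_k$ or $U=V$ at all points. Each of the three terms vanishes by (\ref{restheorem}). So all $\cJ[h]$ are preserved, and hence so is $\cR$.

Next let $X=\cB F$, where $\cB$ clears all the denominators that occur below. Since $\cJ[h]\cR X=\cJ[h/z]X$, part (i) gives $L_{\cR X}\cJ[h]=L_X\cJ[h/z]$. For $h=1$ and $h=z^{-1}$ this says
\[
L_{\cR X}\cJ=L_X(\cJ\cR),\qquad L_{\cR X}(\cJ\cR)=L_X(\cJ\cR\cdot\cR).
\]
Expanding the second identity and using the first, we get $\cJ L_{\cR X}\cR=\cJ\cR L_X\cR$. Thus $\cR$ is Nijenhuis.

(iv) For $v=K_k$, equation (\ref{Z}) has a local regular solution. It equals $U_k-z^{-k}\Pi$ at $\mu$, the images of this series at the other points of $\cO$, and $U_k$ elsewhere. We have $\cP(z^{-1}U_k-z^{-k-1}\Pi)=z^{-1}U_k-U_{k+1}$, so (\ref{JR}) gives $\cR K_k=K_{k+1}$. The matrix $U_k$ drops out of $\langle Z_vY_w\rangle_h$ by (\ref{restheorem}). With (\ref{dm}) we obtain
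\begin{equation}\label{JK}
w^T\cJ[h]K_k=\res_{\lambda=\mu}z^{-k}h\tr(\Pi Y_w)\,dz=\delta_w\res_{\lambda=\mu}z^{-k}h\log\det m\;dz.
\end{equation}
For $h=z^{-j}$ this is the second relation in (\ref{lenard}). In particular $K_k$ is the Hamiltonian field of $\rho_{k-1}$ with respect to $\cJ^{-1}$. It conserves every $\rho_j$ by Theorem \ref{T1}, which proves involution.

It remains to prove independence. By (\ref{JK}), $w^T\delta\rho_j/\delta q=\res_\mu z^{-j-1}\tr(\Pi Y_w)\,dz$. We vary this identity and use $\delta_v\Pi=[Z_v,\Pi]$. Up to terms of order at most zero, the result is (\ref{lead}) with $j+1$ in place of $j$. So $(\delta\rho_j/\delta q)_*$ has order exactly $j+1$, and the variational derivatives are linearly independent.
\end{proof}

The two simplest operators in the family involve only $\mu$ and $\infty$:
\begin{gather*}
w^T\cJ[z^{-1}]v=\tr\big((\cS-1)^{-1}(\delta_v\log C)\,\delta_w\log C\big)-\res_{\lambda=\mu}\tr(Z_vY_w)\frac{dz}z,\\
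w^T\cJ[z^{-2}]v=-\res_{\lambda=\mu}\tr(Z_vY_w)\frac{dz}{z^2}.
\end{gather*}
Their inverses are compatible, and the first flow is bi-Hamiltonian with respect to them:
\[
\cJ[z^{-1}]K_1=\frac{\delta\rho_1}{\delta q},\qquad \cJ[z^{-2}]K_1=\frac{\delta\rho_2}{\delta q}.
\]

\section{Closed formulas in rank one}\label{S6}

Let $r=1$. By (\ref{p}), the $p^{(i)}$ determine the $g^{(i)}$ up to a common factor, and $(b^{(i)})^2=\mu^{-2}g^{(i+1)}-g^{(i)}$. So $q$ is a function of $\phi_1-\phi$, and we may take $\phi$ as the dependent variable, as in \cite{mpw14}. The Fr\'echet derivative of this substitution is invertible over $\cQ$, and we transport all operators by the chain rule. The definitions (\ref{JR}) and the proofs of parts (i) and (iii) above use only the variations of $M$, so they apply without change.

A variation $v$ of $\phi$ is now recovered from $Y_v$ by
\begin{equation}\label{y}
v=(1-\Omega)y_v,\qquad y_v=(\cS-1)^{-1}Y_v(\infty).
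\end{equation}

\begin{Thm}\label{T3}
In the variables $\phi$, the recursion operator $\cR$ is given by (\ref{Rone}) and (\ref{Lam}). The operator $\cH$ in (\ref{Hone}) equals $\cJ[h_0]^{-1}$, where
\[
h_0=\frac z{z^2+2\beta z+1},\qquad \beta=\frac{\mu^n+\mu^{-n}}{\mu^n-\mu^{-n}}.
\]
Consequently $\cH,\cR\cH,\cR^2\cH,\dots$ are compatible Hamiltonian operators, and
\[
\cH\,\cJ[z^{-1}]=1+2\beta\cR+\cR^2.
\]
\end{Thm}
\begin{proof}
Put $B=Z_v(\mu)$. Evaluating (\ref{JR}) at $\infty$ and using (\ref{Pinf}), we find $y_{\cR v}=-\diag B$. Hence $\cR v=(\Omega-1)\diag B$. To determine $B$, consider
\[
\Lambda(\eps)=(\eps^{-1}\Pi+I-\Pi)M^{-1}=W\begin{pmatrix}m^{-1}&0\\0&\hat m^{-1}\end{pmatrix}\cS(W)^{-1}.
\]
This series is regular and invertible. At $\eps=0$ the block $\hat m^{-1}$ contributes $N$. The first row of $(W^{[0]})^{-1}$ is $\sigma^{-1}b^T$, so the block $m^{-1}$ contributes $a_{-1}b_1^T/(\sigma\sigma_1)$. Thus $\Lambda(0)$ is the matrix $\Lambda$ of (\ref{Lam}). The relations $\delta_v\Pi=[Z_v,\Pi]$ and $\delta_vM^{-1}=Z_vM^{-1}-M^{-1}\cS(Z_v)$ give $\delta_v\Lambda=B\Lambda-\Lambda\cS(B)$. This is $(1-\cA)B=\delta_v\Lambda\,\Lambda^{-1}$, which proves (\ref{Rone}).

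To invert $\cJ[h_0]$ we use the function
\[
\gamma=\frac{\lambda^n-\lambda^{-n}}{\lambda^n+\lambda^{-n}-\mu^n-\mu^{-n}}.
\]
It satisfies $\gamma(\lambda^{-1})=-\gamma(\lambda)$ and $\gamma(\infty)=1$, and $\gamma=z^{-1}+O(1)$ at $\mu$. Moreover $\gamma^2z^2=z^2+2\beta z+1$ and $dz=n\gamma z\,d\lambda/\lambda$. Hence $\gamma h_0\,dz=n\,d\lambda/\lambda$.

Let $\xi$ be a formal covector, and put $\eta=(1-\Omega^{-1})\xi$, viewed as a diagonal matrix. Then $\gamma\eta\in\fa$. Let $F=\cD^{-1}\eta$ at each point, and let $\Theta=\cP(\gamma F)$. The matrix $\cD\Theta-\gamma\eta$ lies in $\fa$ and is admissible, because at $\mu$ it equals $\cD(\Theta-\gamma F)$. So it equals $Y_v$ for some $v$ linear in $\xi$, and $Z_v=\Theta-\gamma F$ at every point. Applying the residue theorem to $\Theta Y_w$ and to $\eta Y_w$, we get
\[
w^T\cJ[h_0]v=\frac12\sum_\zeta\res_{\lambda=\zeta}\tr\big((F+\eta)Y_w\big)\frac{d\lambda}\lambda.
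\]
By (\ref{blocks}), the block $12$ of $F+\eta=F+\cD F$ vanishes at $\mu$. So there is no residue at $\mu$, and by symmetry there is none on $\cO$. At both $0$ and $\infty$ we have $F+\eta=\cS(\cS-1)^{-1}\eta$, and $Y_w(\infty)=-Y_w(0)=(\cS-1)y_w$. Therefore
\[
w^T\cJ[h_0]v=-\tr\big(\cS(\cS-1)^{-1}\eta\cdot(\cS-1)y_w\big)=\tr(\eta\,y_w)=w^T\xi.
\]
Thus $v=\cJ[h_0]^{-1}\xi$.

We now compute $v$. By (\ref{Pinf}) and (\ref{y}),
\[
y_v=\diag F(\mu)-(\cS-1)^{-1}\eta.
\]
On the diagonal blocks at $\eps=0$ the operator $1+\cD$ coincides with $\cA$. So (\ref{blocks}) gives
\[
F(\mu)=(\cA-1)^{-1}\cE\eta-\pi\eta(I-\pi).
\]
Write $(\cA-1)^{-1}=\frac12\frac{\cA+1}{\cA-1}-\frac12$, and similarly for $(\cS-1)^{-1}$. The local terms of $y_v$ then add up to
\[
\tfrac12\diag\big(\eta-\cE\eta-2\pi\eta(I-\pi)\big)=\tfrac12\diag[\eta,\pi]=0.
\]
The remaining terms give (\ref{Hone}). The last two statements follow from Theorem \ref{T2}(ii) and the formula $\cJ[h]=\cJ\,h(\cR^{-1})$.
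\end{proof}

The kernel of $1-\cA$ contains $\pi$. So the symmetry (\ref{seed}) arises as a summation constant in (\ref{Rone}), and it is the seed of the whole hierarchy.

\section{The Bianchi lattice}\label{S7}

Take a second Darboux matrix $M'=M_\nu(c)$, of any rank, with $\nu^n\ne\mu^{\pm n}$. We denote its shift by $\cT$ and mark its data with primes. On generic data define
\begin{equation}\label{bianchi}
\cT(b)=M'(\mu^{-1})\,b,\qquad \cS(c)=M(\nu^{-1})\,c,
\end{equation}
and put $\cT(M)=M_\mu(\cT b)$ and $\cS(M')=M_\nu(\cS c)$.

When both ranks are one, we normalise $\prod p^{(i)}=\mu^n$ and $\prod p'^{(i)}=\nu^n$. Then $p$ and $p'$ are determined by
\[
(\cS-1)\phi=(1-\Omega)\log p,\qquad(\cT-1)\phi=(1-\Omega)\log p'.
\]
Choose the roots $\sqrt{g^{(i)}}$ so that $p^{(i)}=\mu\sqrt{g^{(i)}}/\sqrt{g^{(i+1)}}$, and put $s^{(i)}=p^{(i)}b^{(i)}/\sqrt{g^{(i)}}$. This is a square root of $1-(p^{(i)})^2$. Define $s'^{(i)}$ in the same way.

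\begin{Thm}\label{T4}
\begin{enumerate}
\item[(i)] With a suitable choice of the signs of $\cT(p^{(i)})$, the map (\ref{bianchi}) satisfies $\cT(M)M'=\cS(M')M$.
\item[(ii)] The shift $\cT$ preserves $\cR$ and all $\cJ[h]$.
\item[(iii)] Let both ranks be one, and let $\kappa$ be the periodic solution of
\begin{equation}\label{cos}
\kappa^{(i+1)}=s^{(i)}s'^{(i)}+p^{(i)}p'^{(i)}\kappa^{(i)},
\end{equation}
that is,
\[
\kappa^{(i)}=\frac1{1-(\mu\nu)^n}\sum_{j=1}^ns^{(i-j)}s'^{(i-j)}\prod_{l=1}^{j-1}p^{(i-l)}p'^{(i-l)}.
\]
Then the lattice system is
\begin{equation}\label{quad}
\exp\big(2(\cS-1)(\cT-1)\phi^{(i)}\big)=\frac{\big(1-(\kappa^{(i)})^2\big)\big(1-(\kappa^{(i+2)})^2\big)}{\big(1-(\kappa^{(i+1)})^2\big)^2}.
\end{equation}
\end{enumerate}
\end{Thm}
\begin{proof}
(i) We have $(\cT b)^T=b^TM'(\mu)^{-1}$. Hence the residues at $\mu$ of $\cT(M)M'M^{-1}$ and of its inverse vanish, by Proposition \ref{P1}. The same argument applies at $\nu$. So $\cT(M)M'\,(\cS(M')M)^{-1}$ and its inverse are regular at $\mu$ and $\nu$, and by symmetry everywhere. This matrix is therefore constant and diagonal with entries $\pm1$. We absorb the signs into $\cT(C)$.

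(ii) We adjoin the coordinates of $c$ to $\cK$. The $\cT(q_k)$ are algebraically independent, because on a finite segment of the chain the map is triangular once $c$ is given at the left end. The linearisation of the second equation in (\ref{bianchi}) is a first order difference system with an invertible leading coefficient. It determines the variation of $c$ as an expression linear in $v$.

Put $G_v=M'^{-1}\delta_vM'$, a rational matrix, and include the orbit of $\nu$ in $\Sigma$. By (i), $\cT(M)=\cS(M')MM'^{-1}$. So the analogues of $Y_v$ and $Z_v$ for $\cT(M)$ are
\[
M'(Y_v+\cD G_v)M'^{-1}\qquad\text{and}\qquad M'(Z_v+G_v)M'^{-1}.
\]
The transformed two-form is $\langle(Z_v+G_v)(Y_w+\cD G_w)\rangle_h$. By Lemma \ref{L2}(a), it differs from $\langle Z_vY_w\rangle_h$ by
\[
\big\langle G_v(Y_w+\cD G_w)-Y_v(G_w+\cD G_w)\big\rangle_h,
\]
which vanishes by (\ref{restheorem}). Hence $\cT_*^\dagger\,\cT(\cJ[h])\,\cT_*=\cJ[h]$, where $\cT_*v=\delta_v\cT(q)$. It follows that $\cT(\cR)\,\cT_*=\cT_*\cR$.

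(iii) Let $e^{(i)}=(1-(\mu\nu)^n)^{-1}\sum_{l=1}^n(\mu\nu)^lb^{(i-l)}c^{(i-l)}$. It satisfies $e^{(i+1)}=\mu\nu(e^{(i)}+b^{(i)}c^{(i)})$. So $e/(\sqrt g\sqrt{g'})$ is periodic and solves (\ref{cos}), and it equals $\kappa$. Omitting the index $i$, we get from (\ref{M})
\[
\cT b=p'\Big(b-\frac{c\,e}{g'}\Big)=\frac{\sqrt g}p\,(p's-ps'\kappa).
\]
The identity $p^2(1-\kappa^2)+(p's-ps'\kappa)^2=1-(ss'+pp'\kappa)^2$ now shows that
\[
\mu^2\big(g(1-\kappa^2)+(\cT b)^2\big)=\Omega\big(g(1-\kappa^2)\big).
\]
The periodic solution of this recurrence is unique, so $\cT(g)=g(1-\kappa^2)$. By (\ref{p}), $\cT(p^2)/p^2=(1-\kappa^2)/\Omega(1-\kappa^2)$. Applying $1-\Omega$ to the logarithm of this relation gives (\ref{quad}).
\end{proof}

Write $p=\sin\alpha$, $s=\cos\alpha$, and similarly for $p',s'$. Then (\ref{cos}) is the cosine law for a spherical triangle with sides $\alpha^{(i)},\alpha'^{(i)}$ and included angle $\arccos\kappa^{(i)}$. The third side of each triangle is the included angle of the next. The cosine law is a known integrable three-dimensional system, the symmetric discrete Darboux system \cite{ps14}. Here it appears with a periodicity condition that can be solved explicitly.

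\section{Discussion}

We have shown that the Darboux chains of the two-dimensional Volterra lattice have a Nijenhuis recursion operator and infinitely many compatible Hamiltonian structures, for every period and every rank. The same operators serve the B\"acklund chain, its local symmetries and the Bianchi lattice. In rank one the nonlocality of $\cR$ and $\cH$ comes from the operators $\cA-1$ and $\cS-1$ alone. The relation $\cH\cJ[z^{-1}]=1+2\beta\cR+\cR^2$ resembles the observation in \cite{wang09} that, for (\ref{volt}) with $n=3$, the product of the Hamiltonian and symplectic operators is the square of the recursion operator.

Several questions are not settled here. We have not determined whether any of the Hamiltonian operators is local. For $r>1$ they are given as inverses of the residue operators (\ref{JR}), and we have no closed formula like (\ref{Hone}). The degenerate orbits $\mu^{2n}=1$ are excluded throughout. The problem of continuous limits, also raised in \cite{mpw14}, is not addressed.

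\section*{Appendix: Properties of the operator $\cD$}

\begin{Lem}\label{L1}
At each point $\zeta$, the operator $\cD$ is bijective on Laurent series whose coefficients are linear in $v$, and $\cD^{-1}$ does not lower the order of vanishing. At $\zeta=\mu$, it maps the regular series onto the admissible ones.

Suppose the coefficients of $G$ contain no shifts of $v$. If $\zeta\notin\cO$, the coefficients of $\cD^{-1}G$ have negative order in $\cS$. If $\zeta=\mu$, the same holds for its blocks $11$, $21$ and $22$.
\end{Lem}
\begin{proof}
For $\zeta\notin\cO$, including $0$ and $\infty$, the matrix $M$ is regular and invertible at $\zeta$. We solve $\cD F=G$ recursively in the local parameter. Each step inverts the operator $F\mapsto M(\zeta)^{-1}\cS(F)M(\zeta)-F$. It has order one and an invertible leading coefficient, so it has an inverse over $\cQ$ of order $-1$. By induction, the right-hand side at each step has order at most zero when $G$ contains no shifts.

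At $\mu$ we use (\ref{blocks}). The same argument applies to the blocks $11$ and $22$. The other two equations read
\[
F_{12}=\eps\,m^{-1}\cS(F_{12})\hat m-G_{12},\qquad F_{21}=\eps\,\cS^{-1}\big(\hat m(F_{21}+G_{21})m^{-1}\big).
\]
They are solved uniquely by iteration, and the claims follow. The other points of $\cO$ are covered by symmetry.
\end{proof}

\begin{Lem}\label{L2}
\begin{enumerate}
\item[(a)] If $F$ is linear in $v$ and $G$ is linear in $w$, then
\[
\tr(F\,\cD G)+\tr(\cD F\,G)+\tr(\cD F\,\cD G)=0.
\]
\item[(b)] If $M^{-1}X(M)=\cD U$, then
\[
L_XY_v=\cD\delta_vU+[U,Y_v],\qquad L_XZ_v=\delta_vU+[U,Z_v].
\]
If the hypothesis holds up to terms of order $\ell$ in the local parameter, the conclusions hold up to terms of order $\ell-1$.
\item[(c)] If $M^{-1}X(M)=\cD U$ at $\mu$, then $X(\Pi)=[U,\Pi]$. Likewise $\delta_v\Pi=[Z_v,\Pi]$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) The left-hand side is $\tr\big((F+\cD F)(G+\cD G)\big)-\tr(FG)=(\cS-1)\tr(FG)$, a total difference.

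(b) Put $Y=M^{-1}X(M)$. The definition of $\cD$ gives
\begin{equation}\label{rules}
\cD[F,G]=[F+\cD F,G+\cD G]-[F,G],\qquad L_X\cD F=\cD L_XF+[F+\cD F,Y].
\end{equation}
The second rule also holds with $\delta_v$ and $Y_v$ in place of $L_X$ and $Y$. Hence
\[
L_XY_v=\delta_vY+[Y_v,Y]=\cD\delta_vU+[U+Y,Y_v]+[Y_v,Y],
\]
which is the first formula. Applying $L_X$ to (\ref{Z}) and using (\ref{rules}), we then get
\[
\cD L_XZ_v=\cD\delta_vU+[U,Y_v]+[Y,Z_v+Y_v]=\cD\big(\delta_vU+[U,Z_v]\big).
\]
Lemma \ref{L1} gives the second formula. In the approximate case, the error term is multiplied only by series with at most a simple pole, and $\cD^{-1}$ does not lower its order.

(c) By (\ref{rules}) and $\cD\Pi=0$, both $\cD X(\Pi)$ and $\cD[U,\Pi]$ equal $[Y,\Pi]$. Since $\Pi^2=\Pi$, the difference $X(\Pi)-[U,\Pi]$ is block off-diagonal. By (\ref{blocks}), $\cD$ is injective on block off-diagonal series, whether their coefficients are local or linear in $v$. So the difference vanishes. The same argument applies to $\delta_v$.
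\end{proof}

\end{document}
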